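# Almost sure divergence of the multilevel Monte Carlo Euler method: the Hutzenthaler–Jentzen–Kloeden conjecture and sharp rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutzenthaler, Jentzen and Kloeden proved that the multilevel Monte Carlo Euler method diverges almost surely for the random ODE $dX=-X^5dt$ with Gaussian initial value. They conjectured the same for scalar SDEs with superlinear coefficients. We prove the conjecture, in every dimension, whenever the SDE has local uniqueness in law. Without uniqueness we show that the estimator is still almost surely unbounded, but that the conjectured limit can fail. For dissipative equations we determine the order of the double-exponential divergence. We also determine, up to a constant factor, how fine the coarsest level must be for the unmodified Euler scheme to give a convergent estimator.

## 1. Introduction and results

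Let $\mu:\mathbb R^d\to\mathbb R^d$ and $\sigma:\mathbb R^d\to\mathbb R^{d\times m}$ be continuous, and let $f:\mathbb R^d\to\mathbb R$ be Borel and locally bounded. Consider
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=\xi,\qquad t\in[0,T],\tag{1}$$
where $\xi$ is independent of the Brownian motion $W$. The Euler scheme with $M$ steps of size $h=T/M$ is
$$Y^M_0=\xi,\qquad Y^M_{k+1}=Y^M_k+h\mu(Y^M_k)+\sigma(Y^M_k)\Delta W_k,\qquad \Delta W_k=W_{(k+1)h}-W_{kh}.$$
We often drop the superscript. Put $P_l=f(Y^{2^l}_{2^l})$. Let $(\xi^{l,k},W^{l,k})$ be independent copies of $(\xi,W)$, and let $P_j^{l,k}$ be the corresponding copies of $P_j$. For $N=2^n$ and $0\le l_0\le n$, Giles' multilevel estimator [2] with coarsest level $l_0$ is
$$S_{N,l_0}=\frac{2^{l_0}}N\sum_{k=1}^{N/2^{l_0}}P_{l_0}^{l_0,k}+\sum_{l=l_0+1}^{n}\frac{2^l}N\sum_{k=1}^{N/2^l}\bigl(P_l^{l,k}-P_{l-1}^{l,k}\bigr).$$
The estimator studied in [6] is $S_N:=S_{N,0}$.

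Throughout, $N=2^n$, and *eventually* means "almost surely, for all sufficiently large $n$". We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the $L^p$ norm. The positive constants $c,C$ may change from line to line and do not depend on $M$ or $N$.

### Previous results

The main theorem of Hutzenthaler, Jentzen and Kloeden [6, Theorem 4.1] states that $|S_N|\to\infty$ almost surely when
$$d=1,\quad \mu(x)=-x^5,\quad \sigma=0,\quad \xi\sim\mathcal N(0,\bar\sigma^2),\quad f(x)=|x|^p\quad(p>0).\tag{2}$$
Their Conjecture 5.1 concerns the following hypothesis.

**(A)** There are $\alpha,\beta,K>1$ such that:

- $|\mu(x)|+\|\sigma(x)\|\ge|x|^\alpha/K$ for $|x|\ge K$;
- $f(x)\ge|x|^{1/K}/K-K$ for all $x$;
- either $\mathbb P(\sigma(\xi)\ne0)>0$, or $\mathbb P(|\xi|\ge x)\ge\beta^{-x^\beta}$ for all $x\ge1$.

**Conjecture** [6]. *Let $d=m=1$. Assume (A), that $\mu,\sigma,f$ grow at most polynomially, that $\xi$ has all moments, and that (1) has a solution $X$. Then $|S_N-\mathbb Ef(X_T)|\to\infty$ almost surely.*

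Under these hypotheses [6, Corollary 5.2] gives divergence in $L^p$, using the divergence of Euler moments [5]. This does not decide the almost sure behaviour: the single-level Monte Carlo Euler method also diverges in $L^p$, yet converges almost surely for a large class of such equations [4]. To my knowledge, (2) has remained the only case in which almost sure divergence was proved, and it has no Brownian noise.

On the positive side, the multilevel method converges if the Euler scheme is tamed [6, Section 6]. One can also discard exploding Euler trajectories [10]. For additive noise, Johnston [8, Theorem 2.1] recently proved first-order convergence of the Euler scheme outside an event of probability at most $C\exp(-cM^\gamma)$, with an explicit $\gamma<1/3$.

### New results

We use the following well-posedness condition.

**(U)** Equation (1) has a solution $X$ on $[0,T]$, and it is locally unique in law. That is, for every $R$, all weak solutions up to the first exit from $\{|x|<R\}$, with initial law that of $\xi$, have the same law when stopped at that exit.

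The uniqueness part holds, for example, if $\mu$ and $\sigma$ are locally Lipschitz.

**Theorem 1.** *Assume (A), with $d$ and $m$ arbitrary.*

*(a) Almost surely, $\limsup_N|S_N|=\infty$.*

*(b) If (U) holds, there is $\gamma>0$ such that $|S_N|\ge\exp\exp\bigl((\log N)^\gamma\bigr)$ eventually. In particular, the conjecture is true under (U).*

Uniqueness cannot be dropped from (b).

**Theorem 2.** *There is an example satisfying all hypotheses of the conjecture, with $\sigma=0$ and $f(x)=x^2$, in which $\liminf_N|S_N-\mathbb Ef(X_T)|=0$ almost surely.*

For sharp rates we consider dissipative equations. Let $K>1$, $a>1$, $0\le b\le1$ and $0<\kappa\le a+1-2b$.

**(H1)** For all $x,y$ we have $f(x)\ge|x|^{1/K}/K-K$ and
$$\langle x-y,\mu(x)-\mu(y)\rangle\le K|x-y|^2,\qquad \|\sigma(x)-\sigma(y)\|\le K|x-y|,$$
$$|\mu(x)-\mu(y)|+|f(x)-f(y)|\le K(1+|x|+|y|)^K|x-y|.$$

**(H2)** For $|x|\ge K$ we have $|\mu(x)|\le K|x|^a$, $\langle x,\mu(x)\rangle\le-|x|^{a+1}/K$ and $\|\sigma(x)\|\le K|x|^b$.

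**(H3)** $\mathbb P(|\xi|\ge t)\le e^{-t^\kappa/K}$ for $t\ge K$, and one of the following holds:

- (i) $\mathbb P(|\xi|\ge t)\ge e^{-Kt^\kappa}$ for $t\ge K$;
- (ii) $\kappa=a+1-2b$, $\mathbb P(\sigma(\xi)\ne0)>0$, and $|\sigma(x)^\top x|\ge|x|^{b+1}/K$ for $|x|\ge K$.

**Theorem 3.** *Assume (H1)–(H3) and put $\rho=(a-1)/\kappa$. There are constants $0<c_0<C_0$ such that the following holds for every deterministic choice $l_0=l_0(N)\le n$. Write $M_0=2^{l_0}$.*

*(a) If $M_0\le c_0(\log N)^\rho$ for large $N$, in particular if $l_0=0$, then eventually*
$$c(\log N)^\rho\le\log\log|S_{N,l_0}|\le C(\log N)^\rho .$$

*(b) If $M_0\ge C_0(\log N)^\rho$ for large $N$, then for every $\varepsilon>0$, eventually*
$$|S_{N,l_0}-\mathbb Ef(X_T)|\le(\log N)^\varepsilon\sqrt{(M_0+\log N)/N}.$$

Thus omitting about $\rho\log_2\log N$ coarse levels restores the rate $N^{-1/2}$, up to logarithms, at a cost of $O(N\log N)$ Euler steps. No taming or rejection is needed. With $f(x)=|x|^2$, the theorem covers all three equations simulated in [6]:

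| Equation | $(a,b,\kappa)$ | $\rho$ |
|---|---|---|
| $dX=-X^5dt$, Gaussian $\xi$ | $(5,0,2)$ | $2$ |
| Ginzburg–Landau: $dX=(2X-X^3)dt+2X\,dW$, $\xi=1$ | $(3,1,2)$ | $1$ |
| Langevin: $dX=(X-\lvert X\rvert^2X)dt+dW$, $\xi=0$ | $(3,0,4)$ | $1/2$ |

For the original example we obtain exact constants.

**Theorem 4.** *In case (2), almost surely,*
$$\liminf_N\frac{\log\log|S_N|}{(\log N)^2}=T\bar\sigma^4\log5,\qquad \limsup_N\frac{\log\log|S_N|}{(\log N)^2}=2T\bar\sigma^4\log 5 .$$

The main difficulty is that huge terms of opposite signs might cancel. In [6] this is excluded by locating and comparing the largest terms. We instead use the telescoping identity to find one level whose summands are widely spread, and apply an anti-concentration inequality on that level. No information about the joint behaviour of fine and coarse paths is needed.

## 2. Anti-concentration of multilevel estimators

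The next lemma does not involve SDEs. The second half of its proof is the Sperner argument of Erdős [1], used as in the Kolmogorov–Rogozin inequality [11].

**Lemma 5.** *Let $P_{l_0},\dots,P_n$ be any real random variables. Put $D_{l_0}=P_{l_0}$ and $D_l=P_l-P_{l-1}$ for $l>l_0$. Let*
$$S=\sum_{l=l_0}^n\frac1{N_l}\sum_{k=1}^{N_l}D_{l,k},$$
*where the $D_{l,k}$ are independent and $D_{l,k}$ has the law of $D_l$. Fix $l_0\le L\le n$ and $\Lambda>0$. Put $J=L-l_0+1$, and let $\underline N$ and $\overline N$ be the minimum and maximum of $N_{l_0},\dots,N_L$. Suppose $q:=\mathbb P(|P_L-P_L'|\ge\Lambda)>0$, where $P'_L$ is an independent copy of $P_L$. Then*
$$\sup_{x\in\mathbb R}\mathbb P\Bigl(|S-x|<\frac{\Lambda}{2J\overline N}\Bigr)\le\sqrt{\frac{J}{q\underline N}} .$$

*Proof.* Take an independent copy $(P'_l)$ of the whole sequence. Since $P_L-P'_L=\sum_{l\le L}(D_l-D'_l)$, some $l\le L$ satisfies
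$$p:=\mathbb P(|D_l-D_l'|\ge\Lambda/J)\ge q/J .$$
Generate each sample $D_{l,k}$ on this level by drawing two independent copies of $D_l$ and selecting one with a fair coin. This does not change the law of $S$. Call $k$ *active* if its two copies differ by at least $\Lambda/J$. The number $\nu$ of active indices is binomial with parameters $N_l$ and $p$.

Condition on everything except the coins of the active indices. Then $S$ is a function of the uniformly random set of active indices at which the larger copy is selected. Strictly enlarging this set increases $S$ by at least $\Lambda/(J\overline N)$. So the sets for which $|S-x|<\Lambda/(2J\overline N)$ form an antichain. By Sperner's theorem, the conditional probability is at most
$$\binom{\nu}{\lfloor\nu/2\rfloor}2^{-\nu}\le(\nu+1)^{-1/2}.$$
Finally, $\mathbb E(\nu+1)^{-1/2}\le\bigl(\mathbb E(\nu+1)^{-1}\bigr)^{1/2}\le((N_l+1)p)^{-1/2}$. ∎

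**Corollary 6.** *Let $\delta>0$. Suppose that for all large $N$ there are $L\ge l_0$ and $\Lambda_N>0$ with $2^L=N^{o(1)}$ and*
$$\mathbb P(|P_L|\le\Lambda_N)\ge\delta,\qquad \mathbb P(|P_L|\ge2\Lambda_N)\ge N^{\delta-1}.$$
*Then $|S_{N,l_0}|\ge\Lambda_N/N^2$ eventually.*

*Proof.* Apply Lemma 5 with $q\ge\delta N^{\delta-1}$, $\underline N=N/2^L$ and $\overline N\le N$. For large $N$ it gives $\mathbb P(|S_{N,l_0}|<\Lambda_N/N^2)\le N^{-\delta/3}$. This is summable over $N=2^n$, so the Borel–Cantelli lemma applies. ∎

## 3. Proof of Theorem 1

Let $\Psi(z)$ be the standard normal upper tail, so that $\Psi(z)\ge ce^{-z^2}$ for $z\ge0$. For every vector $u$, matrix $B\neq0$ and $t\ge0$,
$$\mathbb P(|u+B\Delta W_k|\ge t)\ge\Psi\Bigl(\frac{t}{\sqrt h\,\|B\|}\Bigr).\tag{3}$$
To see this, project onto a unit vector $v$ with $|B^\top v|=\|B\|$ and $\langle v,u\rangle\ge0$.

For $d=1$ the next lemma is essentially [6, Theorem 2.1], whose idea comes from [5].

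**Lemma 7.** *Assume (A) and put $\alpha_1=(1+\alpha)/2$. There is $\theta\geq1$ such that, for all large $M$,*
$$\mathbb P\bigl(|Y_M^M|\ge\exp(\alpha_1^{M-1})\bigr)\ge\exp(-M^\theta).$$

*Proof.* Put $r=(4K/h)^{2/(\alpha-1)}$. Take $M$ so large that $h\le1$ and $r\ge\max(K,e)$. Let $|x|\ge r$. With probability at least $\Psi(1)$,
$$|h\mu(x)+\sigma(x)\Delta W_k|\ge\max\bigl(h|\mu(x)|,\sqrt h\|\sigma(x)\|\bigr).$$
This follows from the symmetry of $\Delta W_k$ if the first entry of the maximum is the larger, and from (3) otherwise. The maximum is at least $h|x|^\alpha/(2K)\ge2|x|^{\alpha_1}$. Hence, whenever $|Y_k|\ge r$, we have $|Y_{k+1}|\ge|Y_k|^{\alpha_1}$ with conditional probability at least $\Psi(1)$.

Under the tail assumption in (A), $\mathbb P(|Y_0|\ge r)\ge\beta^{-r^\beta}$. Under the other assumption, choose $\delta>0$ with $\mathbb P(\|\sigma(\xi)\|\ge\delta)\ge\delta$. Then (3) gives
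$$\mathbb P(|Y_1|\ge t)\ge\delta\,\Psi\bigl(t/(\delta\sqrt h)\bigr)\qquad(t\ge0),\tag{4}$$
and we take $t=r$. Both lower bounds are at least $\exp(-M^C)$. Multiplying by $\Psi(1)^M$ proves the lemma. ∎

**Step 1. The conclusion of (b) holds whenever**
$$\liminf_{l\to\infty}\mathbb P(|P_l|\le2^l)>0.\tag{5}$$
Let $M=2^L$ be the largest power of two with $M^\theta\le\frac12\log N$. Define $\Lambda_N$ by $2\Lambda_N=\exp(\alpha_1^{M-1}/K)/K-K$. Lemma 7 gives $\mathbb P(|P_L|\ge2\Lambda_N)\ge N^{-1/2}$. By (5), $\mathbb P(|P_L|\le\Lambda_N)$ is bounded away from zero for large $N$. So Corollary 6 applies.

Since $M\ge c(\log N)^{1/\theta}$, we have $\log N=o(\alpha_1^M)$. Therefore $\log\log(\Lambda_N/N^2)\ge cM$, and any $\gamma<1/\theta$ works.

**Step 2. (U) implies (5).** Choose $R$ with $\mathbb P(\sup_t|X_t|<R)>1/2$. Replace $\mu,\sigma$ by bounded continuous functions that agree with them on $\{|x|\le R\}$. For bounded continuous coefficients, the continuous-time Euler approximations are tight in $C([0,T];\mathbb R^d)$, and every limit point is the law of a weak solution. This is the standard proof of Skorokhod's existence theorem [7, Chapter IV, §2].

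By (U), every limit point gives mass greater than $1/2$ to the open set of paths with $\sup_t|x_t|<R$. On this set the modified and original Euler schemes coincide. The portmanteau theorem gives $\mathbb P(|Y^M_M|<R)\ge1/2$ for large $M$. As $f$ is locally bounded, (5) follows. This proves (b).

**Step 3. Proof of (a).** Suppose that $\mathbb P(\sup_N|S_N|\le B)>0$ for some $B>0$. Put $V_n=2S_{2^{n+1}}-S_{2^n}$. After cancellation, $V_n$ involves only the samples $(l,k)$ with $2^n<2^lk\le2^{n+1}$. Hence the $V_n$ are independent. Moreover, $V_n$ is the sum of a copy of $S_{2^n}$ and an independent copy of $2(P_{n+1}-P_n)$.

Our supposition gives $\prod_n\mathbb P(|V_n|\le3B)>0$, so $\sum_n\mathbb P(|V_n|>3B)<\infty$. Thus $|S_{2^{n+1}}|\le(|S_{2^n}|+3B)/2$ eventually, and $\limsup_N|S_N|\le3B$ almost surely. In particular $\mathbb P(|S_{2^n}|\le4B)\ge1/2$ for large $n$. The decomposition of $V_n$ then gives
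$$\mathbb P(|P_{n+1}-P_n|>4B)\le2\,\mathbb P(|V_n|>3B).$$
By Borel–Cantelli, $P_n=O(n)$ almost surely. So (5) holds, and Step 1 gives $|S_N|\to\infty$ almost surely. This contradicts the supposition. ∎

*Remark.* Part (b) holds for any deterministic sample sizes with $N^\delta\le N_l\le N^{1/\delta}$ on the levels $2^l\le\log N$, where $0<\delta\le1$ is fixed. In Step 1, take the largest power of two with $M^\theta\le\frac\delta2\log N$ and apply Lemma 5 directly.

## 4. Proof of Theorem 3

Assume (H1)–(H3). Then (1) has a unique solution, and $\sup_t\|X_t\|_p<\infty$ for all $p$ [9, Chapter 2]. Put $\epsilon=1/(aK^3)$, and define the radius $r=r_M$ by
$$hr^{a-1}=\epsilon .$$
Then $r^\kappa$ is a constant multiple of $M^{1/\rho}$, and
$$r^{2-2b}/h=r^{a+1-2b}/\epsilon.\tag{6}$$
The next two lemmas show that the Euler scheme explodes with probability $\exp(-\Theta(M^{1/\rho}))$.

**Lemma 8.** *Let $G_M=\{\max_{k\le M}|Y^M_k|\le r\}$. For all large $M$ and every $p\ge2$,*
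$$\mathbb P(G_M^c)\le\exp(-cM^{1/\rho}),\qquad \|f(Y^M_M)1_{G_M}-f(X_T)\|_p\le C_pM^{-1/2}.$$

*Proof.* For $K\le|x|\le r$, (H2) and $h|x|^{a-1}\le K^{-3}$ give
$$|x+h\mu(x)|^2\le|x|^2-\frac{2h}K|x|^{a+1}+K^2h^2|x|^{2a}\le|x|^2-\frac hK|x|^{a+1}.\tag{7}$$
Since $\mu$ is bounded on $\{|x|\le K\}$, it follows that
$$|x+h\mu(x)|^2\le|x|^2+Ch\qquad(|x|\le r).\tag{8}$$
Use (8) for $|x|\le r/2$ and (7) for $r/2\le|x|\le r$. We obtain $\eta>0$, independent of $M$, such that $|x+h\mu(x)|\le(1-\eta)r$ whenever $|x|\le r$ and $M$ is large. Also $\|\sigma(x)\|\le Cr^b$ on this ball. So on $G_M^c$, either $|\xi|>r$ or some $|\Delta W_k|\ge cr^{1-b}$. By (H3) and (6),
$$\mathbb P(G_M^c)\le e^{-r^\kappa/K}+CM\exp(-cr^{a+1-2b})\le\exp(-cM^{1/\rho}).$$

For the error bound we apply the usual one-sided Lipschitz argument (cf. [3]) to the stopped scheme. Let $\tau=\min\{k:|Y_k|>r\}\wedge M$, and let $V(x)=(1+|x|^2)^j$ with $j\in\mathbb N$. Expand the polynomial $V$ around $x+h\mu(x)$. The term linear in $\Delta W_k$ has mean zero. So (8) and the linear growth of $\sigma$ give
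$$\mathbb EV\bigl(x+h\mu(x)+\sigma(x)\Delta W_k\bigr)\le(1+C_jh)V(x)\qquad(|x|\le r).$$
Hence all moments of $Y_{k\wedge\tau}$ are bounded uniformly in $k$ and $M$.

For $kh\le t\le(k+1)h$, put $\bar Y_t=Y_k+(t-kh)\mu(Y_k)+\sigma(Y_k)(W_t-W_{kh})$. For $kh\le t<(k+1)h$, put
$$R_t=1_{\{k<\tau\}}\bigl(|\mu(\bar Y_t)-\mu(Y_k)|+\|\sigma(\bar Y_t)-\sigma(Y_k)\|\bigr).$$
The moment bounds give $\|1_{\{k<\tau\}}(\bar Y_t-Y_k)\|_p\le C_p\sqrt h$ for every $p$. By (H1) and Hölder's inequality, $\|R_t\|_p\le C_p\sqrt h$.

Let $e_t=X_{t\wedge\tau h}-\bar Y_{t\wedge\tau h}$. For $t<\tau h$,
$$\langle e_t,\mu(X_t)-\mu(Y_k)\rangle\le K|e_t|^2+|e_t|R_t,\qquad\|\sigma(X_t)-\sigma(Y_k)\|\le K|e_t|+R_t .$$
Itô's formula and Young's inequality yield
$$\mathbb E|e_t|^{2j}\le C_j\int_0^t\mathbb E\bigl(|e_s|^{2j}+R_s^{2j}\bigr)\,ds.$$
By Gronwall's lemma, $\|e_T\|_{2j}\le C_j\sqrt h$. On $G_M$ we have $\tau=M$, so (H1) and Hölder's inequality give $\|(f(Y_M)-f(X_T))1_{G_M}\|_p\le C_p\sqrt h$. Finally, $\|f(X_T)1_{G_M^c}\|_p\le C_p\mathbb P(G_M^c)^{1/(2p)}\le C_p\sqrt h$. ∎

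**Lemma 9.** *For all large $M$, $\;\mathbb P\bigl(|Y^M_M|\ge\exp(a^{M/2})\bigr)\ge\exp(-CM^{1/\rho})$.*

*Proof.* Fix $A$ with $\epsilon A^{a-1}\ge2K\max(1+K,e^{a-1})$. If $|Y_k|\ge Ar$ and $|\Delta W_k|\le1$, then
$$|Y_{k+1}|\ge\frac hK|Y_k|^a-(1+K)|Y_k|\ge\frac h{2K}|Y_k|^a .$$
In that case $u_k=(h/2K)^{1/(a-1)}|Y_k|$ satisfies $u_k\ge e$ and $u_{k+1}\ge u_k^a$. In particular $|Y_{k+1}|\geq Ar$. Also $M\,\mathbb P(|\Delta W_0|>1)\to0$. By the Markov property at the first $k$ with $|Y_k|\ge Ar$, it suffices to prove
$$\mathbb P\Bigl(\max_{k\le M/2}|Y_k|\ge Ar\Bigr)\ge\exp(-Cr^\kappa).\tag{9}$$
Under (H3)(i), this follows by taking $k=0$.

Assume (H3)(ii). Then $\kappa\ge a-1$, so $M\le Cr^\kappa$. Let $s_1\ge K$ be a large constant, and put $s_{k+1}=s_k+hs_k^a$. Let $k_*$ be the first $k$ with $s_k\ge r$. For $k<k_*$ we have $s_{k+1}\le2s_k$. Hence, for every real $q$,
$$\sum_{k<k_*}hs_k^{a+q}=\sum_{k<k_*}(s_{k+1}-s_k)s_k^q\le2^{|q|}\int_{s_1}^{2r}t^q\,dt .$$
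Taking $q=-a$ shows that we can fix $s_1$, independently of $M$, so that $k_*\le M/4+1$. Taking $q=a-2b=\kappa-1$ gives
$$\sum_{k<k_*}hs_k^{2a-2b}\le Cr^\kappa.\tag{10}$$

Suppose $Y_k=x$ with $s_k\le|x|<r$. Then $\langle Y_{k+1},x/|x|\rangle$ is conditionally Gaussian, with standard deviation at least $\sqrt h\,s_k^b/K$. Its mean is at least $|x|-Kh|x|^a\ge s_k-Khs_k^a$, because $t\mapsto t-Kht^a$ is increasing on $[0,r]$. So $|Y_{k+1}|\ge s_{k+1}$ has conditional probability at least
$$p_k:=\Psi\bigl(K(K+1)\sqrt h\,s_k^{a-b}\bigr)\ge c\exp(-Chs_k^{2a-2b}).$$

Let $\tau$ be the first $k$ with $|Y_k|\ge r$, and let $B_k=\{\tau\le k\}\cup\{|Y_k|\ge s_k\}$. By (4), $\mathbb P(B_1)\ge e^{-CM}$. We have just shown that $\mathbb P(B_{k+1})\ge p_k\mathbb P(B_k)$ for $1\le k<k_*$. Since $B_{k_*}=\{\tau\le k_*\}$, (10) gives
$$\mathbb P(\tau\le M/4+1)\ge\exp(-Cr^\kappa).$$
Finally, $\|\sigma(Y_\tau)\|\ge r^b/K$. By (3) and (6), $|Y_{\tau+1}|\ge Ar$ has conditional probability at least $\exp(-Cr^\kappa)$. This proves (9). ∎

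*Proof of Theorem 3.* By Lemma 8, we can choose $C_0$ so that $\mathbb P(G_M^c)\le N^{-3}$ whenever $M\ge C_0(\log N)^\rho$ and $N$ is large. The estimator uses fewer than $4N$ Euler paths. By Borel–Cantelli:

$(*)$ Eventually, every path in $S_{N,l_0}$ with $M\ge C_0(\log N)^\rho$ steps stays in the ball of radius $r_M$.

*Part (b).* Define $\hat S$ like $S_{N,l_0}$, with each $P_l$ replaced by $\hat P_l=P_l1_{G_{2^l}}$. By $(*)$, $\hat S=S_{N,l_0}$ eventually. We have $\mathbb E\hat S=\mathbb E\hat P_n$. Lemma 8 gives
$$|\mathbb E\hat S-\mathbb Ef(X_T)|\le CN^{-1/2},\qquad\|\hat P_{l_0}\|_p\le C_p,\qquad\|\hat P_l-\hat P_{l-1}\|_p\le C_p2^{-l/2}.$$
Independent centred variables satisfy $\|\sum Z_i\|_p^2\le C_p\sum\|Z_i\|_p^2$ for $p\ge2$ (Marcinkiewicz–Zygmund). Therefore
$$\|\hat S-\mathbb Ef(X_T)\|_p^2\le C_p(M_0+n)/N .$$
By Markov's inequality, the bound in (b) fails for $\hat S$ with probability $O(n^{-\varepsilon p})$. Choose $p>1/\varepsilon$ and apply Borel–Cantelli.

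*Part (a), lower bound.* Choose $c_0<C_0$ so that $Cc_0^{1/\rho}\le1/2$, with $C$ from Lemma 9. Let $M=2^L$ be the largest power of two not exceeding $c_0(\log N)^\rho$. Then $L\ge l_0$. Put $2\Lambda_N=\exp(a^{M/2}/K)/K-K$. Lemma 9 gives $\mathbb P(|P_L|\ge2\Lambda_N)\ge N^{-1/2}$, and Lemma 8 gives $\mathbb P(|P_L|\le\Lambda_N)\to1$. Since $\log N=o(a^{M/2})$, Corollary 6 yields $\log\log|S_{N,l_0}|\ge cM\ge c(\log N)^\rho$ eventually.

*Part (a), upper bound.* Eventually, all of the $O(N\log N)$ initial values and Brownian increments in use have norm at most $N$. Along each path, $z_k=\max(N,|Y_k|)$ then satisfies $z_{k+1}\le z_k^{a+2}$. So $|Y^M_M|\le N^{(a+2)^M}$. Use this for $M<C_0(\log N)^\rho$, and use $(*)$ for the other paths. Now $|S_{N,l_0}|$ is at most $2(n+1)$ times the largest value of $|f|$ that occurs. As $f$ grows polynomially, the upper bound follows. ∎

## 5. Proof of Theorem 4

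Put $u_k=h^{1/4}|Y_k|$, so that $u_{k+1}=u_k|u_k^4-1|$. Induction gives three facts, which are essentially [6, Lemmas 4.2 and 4.4, Corollary 4.7]:

- If $u_0\le2^{1/4}$, then $|Y_M|\le|\xi|$.
- If $u_0\ge2^{1/4}t$ with $t\ge1$, then $u_M\ge2^{1/4}t^{5^M}$, since $2t^4-1\ge t^4$.
- Always $u_M\le\max(1,u_0)^{5^M}$.

Let $m_N=2T\bar\sigma^4(\log N)^2$. For fixed $\lambda>0$, the Gaussian tail gives
$$\mathbb P\bigl(|\xi|\ge(2\lambda m_N/T)^{1/4}\bigr)=N^{-\sqrt\lambda+o(1)}.\tag{11}$$
Write $\lfloor x\rfloor_2$ for the largest power of two not exceeding $x$, and fix $\varepsilon\in(0,1)$.

Let $M=2^L=\lfloor(1-\varepsilon)m_N\rfloor_2$. Choose $t>1$ with $t^4(1-\varepsilon)<1$, and put $2\Lambda_N=t^{p5^M}$. By the second fact and (11), $\mathbb P(P_L\ge2\Lambda_N)\ge N^{\delta-1}$ for some $\delta>0$. By the first fact, $\mathbb P(P_L\le\Lambda_N)\to1$. Corollary 6 gives, eventually,
$$\log\log|S_N|\ge\lfloor(1-\varepsilon)m_N\rfloor_2\log5-O(1).$$

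Conversely, by (11) and Borel–Cantelli, eventually all of the fewer than $2N$ initial values have modulus at most $(2(1+\varepsilon)m_N/T)^{1/4}$. Apply the first fact to paths with $M>(1+\varepsilon)m_N$ and the third fact to the others. This gives, eventually,
$$\log\log|S_N|\le\lfloor(1+\varepsilon)m_N\rfloor_2\log5+o(m_N).$$
Since $m_N\to\infty$ and $m_{2N}/m_N\to1$, the ratio $\lfloor\lambda m_N\rfloor_2/m_N$ has lower limit $\lambda/2$ and upper limit $\lambda$. Let $\varepsilon\downarrow0$ along a sequence. ∎

## 6. Proof of Theorem 2

Take $T=1$, $\sigma=0$, $f(x)=x^2$, and $\mathbb P(\xi=i)=2^{-i}$ for $i=1,2,\dots$. Then $\xi$ has all moments, and $\mathbb P(\xi\ge x)\ge2^{-x^2}$ for $x\ge1$.

The drift will be $\mu=-g$, where $g$ vanishes only at $0$. The solution stops at $0$, whereas Euler orbits can jump over $0$ and explode. For a sparse set of $N$ we make the exploded values cancel exactly.

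### Construction of the drift

Put
$$w(x)=40\max(|x|^{1/2},x^2),\qquad\bar w(x)=200(1+|x|)^{37}.$$
Let $\mathcal G$ be the set of continuous $g$ such that $g(0)=0$, $w<g<\bar w$ on $\mathbb R\setminus\{0\}$, and $g(i)=\pi w(i)$ for all positive integers $i$. Note that $\pi w\in\mathcal G$.

The *orbit* $(i,M)$ is the sequence $y_0,\dots,y_M$ given by $y_0=i$ and $y_{k+1}=y_k-g(y_k)/M$. Let $M_n$ be the power of two in $[\sqrt{\log n},2\sqrt{\log n})$. Call $n$ *special* for $g$ if:

- **(S1)** for all $i\le3n$ and all powers of two $M\in[M_n,2^n)$, the orbit $(i,M)$ ends at $-\exp(5^M)$;
- **(S2)** the orbit $(1,2^n)$ ends at $0$.

**Lemma 10.** *Let $g\in\mathcal G$, let $E\subset\mathbb R$ be finite, and let $R\geq1$ and $0<\eta<1$. For every sufficiently large $n$ there is $\tilde g\in\mathcal G$ such that $\tilde g=g$ on $E$, $|\tilde g-g|\le\eta$ on $[-R,R]$, and $n$ is special for $\tilde g$.*

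*Proof.* We choose the orbits first and then interpolate. For $x\ne0$, let $I(x)$ be the set of speeds $v$ such that
$$\max(w(x),\eta/2)<v<\bar w(x),\qquad\text{and}\quad|v-g(x)|<\eta\ \text{ if }|x|\le R .$$
This is a nonempty open interval. It contains $g(x)$ if $g(x)>\eta/2$, and it contains $(\eta/2,\eta)$ otherwise.

Call a finite sequence *admissible* for $(i,M)$ if $y_0=i$, $y_1=i-40\pi i^2/M$, and all later steps satisfy $y_k\neq0$ and $M(y_k-y_{k+1})\in I(y_k)$. All pairs in (S1) and (S2) have $M\ge M_n$, so we may assume that $M$ is as large as we wish.

*An admissible sequence has at most $M/2$ points in $[-M^2,\infty)$.* The sequence decreases. An interval of length $\lambda$ on which all speeds are at least $v$ contains at most $M\lambda/v+1$ of its points. Apply this to $[-1/M,1/M]$ and to the dyadic intervals covering $1/M\le|x|\le M^2$. Since $2\sum_{j\in\mathbb Z}2^j/w(2^j)<1/4$, there are at most $M/4+4/\eta+O(\log M)$ points in $[-M^2,M^2]$. There is at most one point $y>M^2$, because its successor is below $y-40y^2/M<-M^2$. This proves the claim.

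Since $\pi$ is irrational, the points $y_1$ of different pairs $(i,M)$ are distinct and are not integers. In particular, for large $n$ none of those belonging to (S1) or (S2) lies in $E$. We treat these finitely many pairs one at a time. Call a point *fresh* if it is not in $E\cup\mathbb Z$, is not one of these points $y_1$, and has not been chosen before. Fresh points are dense.

*Pairs in (S1).* Extend $y_0,y_1$ admissibly through fresh points until the first $k$ with $y_k<-M^2$. Then $1\le k\le M/2$. We have $|y_{k-1}|\le\max(M^2,3n)$ and $n\le e^{M^2}$. Hence $u=\log|y_k|$ satisfies $1\le u\le CM^2\le2^M$.

From any $y<-M^2$, a step to any point of $[-|y|^{36},-|y|^2]$ is admissible. Put
$$\lambda=(5^M/u)^{1/(M-k)}\in[5/2,25],\qquad y_{k+j}=-\exp(u\lambda^j)\quad(1\le j\le M-k).$$
This sequence is admissible and ends at $-\exp(5^M)$. Since $2<\lambda<36$, we can perturb $y_{k+1},\dots,y_{M-1}$ to fresh points and keep admissibility.

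*The pair in (S2).* Choose $\delta\in(0,1)$, independent of $n$, with $g\le\eta/2$ on $[0,\delta]$. Admissible steps from points of $(0,1]$ have length $O(1/M)$. So we can proceed through fresh points to some $y\in(\delta/2,\delta)$. Choose an integer $t$ with $My/t\in(\eta/2,\eta)$, and go from $y$ to $0$ in $t$ equal steps. Then perturb the intermediate points to fresh ones, keeping the speeds in $(\eta/2,\eta)$. By the claim, $0$ is reached before step $M$. The orbit stays there afterwards.

*Interpolation.* The points of these sequences other than their first and last points are distinct and lie outside $E\cup\mathbb Z$. At each such point $x$ we have chosen a speed $v_x\in I(x)$. Add to $g$ a tent function of signed height $v_x-g(x)$ centred at $x$. Take the supports disjoint from each other and from $E\cup\mathbb Z$, and disjoint from $[-R,R]$ when $|x|>R$. If the supports are small enough, the strict bounds by $w$ and $\bar w$ are preserved. The resulting function $\tilde g$ has the required properties. ∎

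Start from $g_0=\pi w$ and apply Lemma 10 repeatedly. At stage $j$, take $R=j$, $\eta=2^{-j}$ and $n_j>n_{j-1}$, and let $E$ consist of all orbit points from earlier stages. The functions $g_j$ converge locally uniformly to a continuous $g$ with $g(0)=0$ and $w\le g\le\bar w$. Every $n_j$ is special for $g$.

Put $\mu=-g$. Since $\int_0^\infty dx/g(x)\le3/40$, there is a solution of $\dot X=-g(X)$, $X_0=\xi$, that reaches $0$ before time $1$ and stays there. All hypotheses of the conjecture hold, and $\mathbb Ef(X_1)=0$.

### The estimator along the special indices

Let $n=n_j$, $N=2^n$, $2^L=M_n$, and $F_l=\exp(2\cdot5^{2^l})$. Let $H_n$ be the event that all initial values used in $S_N$ are at most $3n$. Then $\mathbb P(H_n^c)\le2N^{-2}$. Let $Z_n$ be the contribution of the levels $0,\dots,L$ to $S_N$. On $H_n\cap\{\xi^{n,1}=1\}$, (S1) and (S2) give
$$S_N=Z_n+(F_{n-1}-F_L)+(0-F_{n-1})=Z_n-F_L .$$

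Conditionally on $H_n$, the initial values are independent, each with the law of $\xi$ given $\xi\le3n$. Telescoping and (S1) therefore give $\mathbb E[Z_n\mid H_n]=F_L$.

Every orbit satisfies $2+|y_{k+1}|\le(2+|y_k|)^C$. Also $C^{M_n}\log(3n+2)=o(n)$. So on $H_n$, all values of $f$ occurring in $Z_n$ are at most $N^{o(1)}$. Hence $\operatorname{Var}(Z_n\mid H_n)\le N^{-1+o(1)}$.

By Chebyshev's inequality and Borel–Cantelli, almost surely $H_{n_j}$ occurs for all large $j$, and $Z_n-F_L\to0$ along $n=n_j$. The events $\{\xi^{n_j,1}=1\}$ are independent and have probability $1/2$, so infinitely many of them occur. Thus $\liminf_N|S_N|=0$ almost surely. ∎
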